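\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Ind}[1]{\mathbf{1}\left(#1\right)}
\newcommand{\convdist}{\overset{d}{\to}}
\newcommand{\eqdist}{\overset{d}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Line-breaking for the stable trees, one spine at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldschmidt and Hill showed that the $\alpha$-stable tree can be built by a Poisson line-breaking procedure whose rate is a measure-changed $(\alpha-1)$-stable subordinator. We give a short proof of their theorem. Their change of measure has two factors. The first cancels the probability that the Poisson process has no further points, and the second conditions a forest to have mass~1. What remains is the result of applying the spinal decomposition of the stable tree once for each sampled leaf. No discrete approximation, compactness estimate or urn argument is needed.

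The same computation for Bienaym\'e trees, together with a first moment bound, also gives a short proof of Duquesne's invariance principle in the Gromov--Hausdorff--Prokhorov sense.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The $\alpha$-stable trees}

The $\alpha$-stable tree of Duquesne, Le Gall and Le Jan~\cite{DLG02,DLG05,LGLJ} is a random compact $\R$-tree which describes the large-scale genealogy of critical branching processes with offspring tails of index $\alpha$. Throughout, we fix $\alpha\in(1,2)$ and put
\[
\psi(\lambda)=\lambda^\alpha,\qquad \beta=1-1/\alpha .
\]
Let $L$ be the L\'evy process without negative jumps for which $\E{e^{-\lambda L_r}}=e^{r\psi(\lambda)}$, $\lambda\ge0$. The variable $L_1$ has a bounded, continuous and positive density $p$, and $L_r$ has density $p_r(x)=r^{-1/\alpha}p(r^{-1/\alpha}x)$. The \emph{$\alpha$-stable tree} $(\Tcal_\alpha,d_\alpha,\mu_\alpha)$ is the tree coded by the height process of a normalised excursion of $L$, with $\mu_\alpha$ the image of Lebesgue measure on $[0,1]$. The facts about it that we use are stated in Section~\ref{sec:spine}. All our trees are rooted, and we use the rooted version of the Gromov--Hausdorff--Prokhorov (GHP) topology.

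Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ non-negative integer variables of mean 1 whose tail $\Prob{\xi>x}$ is regularly varying of index $-\alpha$, and put $S_n=\sum_{i\le n}(\xi_i-1)$. Choose a positive increasing sequence $(a_n)$, regularly varying of index $1/\alpha$, such that $S_n/a_n\convdist L_1$, and set $m_n=n/a_n$. Let $T^n$ be a Bienaym\'e tree with offspring distribution $\xi$ conditioned to have $n$ vertices, for those $n$ for which this is possible. Write $d^n$ for its graph distance and $\mu^n$ for the uniform distribution on its vertices.

\begin{theorem}[Duquesne~\cite{Duq03}]\label{thm:limit}
As $n\to\infty$, we have $(T^n,d^n/m_n,\mu^n)\convdist(\Tcal_\alpha,d_\alpha,\mu_\alpha)$ in the GHP sense.
\end{theorem}

Goldschmidt and Hill~\cite{GHill} found a line-breaking construction of $\Tcal_\alpha$ and used it to reprove Theorem~\ref{thm:limit}. Our main purpose is to give a short and direct proof that their construction yields the stable tree.

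\subsection{Line-breaking construction}

Take \emph{cut points} $0<y_1<y_2<\cdots$ tending to infinity and \emph{attachment points} $z_i\in[0,y_i]$. Start from the segment $[0,y_1]$, rooted at $0$, and for $i=1,2,\dots$ in turn glue the segment $(y_i,y_{i+1}]$ by its left end to the point $z_i$. This defines a tree metric $d$ on $\R^+$. Let $\Tcal(k)$ be the subtree $[0,y_k]$, and let $\Tcal$ be the completion of $(\R^+,d)$. The tree $\Tcal(k)$ is determined by its \emph{code}
\[
w_k=(y_1,z_1,\dots,y_{k-1},z_{k-1},y_k).
\]

Let $\sigma$ be the subordinator with Laplace exponent $\psi'(\lambda)=\alpha\lambda^{\alpha-1}$, so that $\E{e^{-\lambda\sigma_t}}=e^{-t\psi'(\lambda)}$, and let
\[
M_t=\exp\left(\int_0^t\sigma_s\,ds\right)\frac{p(-\sigma_t)}{p(0)} .
\]
We prove in Lemma~\ref{lem:mart} that $M$ is a martingale of mean 1. Kolmogorov's extension theorem then provides an increasing c\`adl\`ag process $\ts$ such that
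\begin{equation}\label{eq:tilt}
\E{F(\ts_s,s\le t)}=\E{M_t\,F(\sigma_s,s\le t)}
\end{equation}
for every $t$ and every measurable $F\ge0$. Given $\ts$, let the cut points $Y_1<Y_2<\cdots$ form a Poisson process of intensity $\ts_t\,dt$. Given $\ts$ and the cut points, let the attachment points be independent, with $Z_i$ distributed according to the normalised Stieltjes measure $d\ts_z/\ts_{Y_i}$ on $[0,Y_i]$. From now on, $(\Tcal,d)$ is the tree built from these points, $W_k$ is the code of $\Tcal(k)$, and $\mu_k=\frac1k\sum_{i\le k}\delta_{Y_i}$.

Given the stable tree, let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu_\alpha$, and let $\Tcal_\alpha(k)$ be the subtree spanned by the root and $X_1,\dots,X_k$.

\begin{theorem}[Goldschmidt and Hill~\cite{GHill}]\label{thm:main}
The sequences $(\Tcal(k))_{k\ge1}$ and $(\Tcal_\alpha(k))_{k\ge1}$ have the same law, with $Y_i$ corresponding to $X_i$. Almost surely, $\Tcal$ is compact and $\mu_k$ converges weakly to a probability measure $\mu$ on $\Tcal$. Moreover,
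\[
(\Tcal,d,\mu)\eqdist(\Tcal_\alpha,d_\alpha,\mu_\alpha).
\]
\end{theorem}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:discrete}, we use that theorem to prove Theorem~\ref{thm:limit}.

\subsection{Discussion}

The proof in \cite{GHill}, which is the only earlier one we know of, has several stages. The martingale property comes from Fourier inversion, contour integration and a truncation of the L\'evy measure. Compactness comes from moment estimates for $\ts$ and chaining, and the measure $\mu$ from P\'olya urns. The trees $T^n$ are then shown to converge to $\Tcal$, by means of Pr\"ufer codes and a tightness argument adapted from Haas and Miermont~\cite{HM}. Finally, Theorem~\ref{thm:limit} identifies the limit.

We work instead under the excursion measure of the stable tree. There, the subtrees hanging off the path to a sampled leaf form a Poisson process directed by $d\sigma$. A second leaf lies in one of these subtrees, so its attachment point is chosen according to $d\sigma$. The path to it carries a fresh copy of $\sigma$, which we append to the first. Continuing in this way produces a single subordinator and a line-breaking construction. Once the laws of the codes are matched, compactness and the mass measure are inherited from $\Tcal_\alpha$. Apart from basic properties of the excursion measure, the inputs are Kendall's identity and the spinal decomposition at \emph{one} leaf. We use no result of \cite{GHill}, and no known formula for the law of $\Tcal_\alpha(k)$. Remark~\ref{rem:alt} explains how to do without the spinal decomposition if Theorem~\ref{thm:limit} is taken as known.

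Several ideas come from earlier work. The reduction of the martingale property to \eqref{eq:key} below is from \cite{GHill}, although our proof of \eqref{eq:key} is different. The cancellation in Proposition~\ref{prop:law} is also used there, for instance to find the law of $Y_1$. Line-breaking, and the recovery of a continuum tree from its sampled subtrees, are due to Aldous~\cite{Ald1,Ald3}. Closest to our method are the computations of sampled subtrees under the excursion measure by Le Gall~\cite{LG93} in the Brownian case and by Duquesne and Le Gall~\cite[Chapter 3]{DLG02} in general. Proposition~\ref{prop:iterate} is a formula of that kind, arranged in the order in which the leaves are sampled. Goldschmidt and Haas~\cite{GHaas} obtained a different line-breaking construction of $\Tcal_\alpha$, also by identifying the sampled subtrees. Wang~\cite{Wang} represented $\Tcal_\alpha$ as a mixture of inhomogeneous continuum random trees; the link between that representation and $\ts$ is established in \cite{GHill}, and we neither use nor reprove it.

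Section~\ref{sec:discrete} relies on size-biased spines (see Lyons, Pemantle and Peres~\cite{LPP}) and on a standard count of fringe subtrees (see Janson~\cite{Janson}). Bounding heights one dyadic scale at a time is a familiar device, used for example by Addario-Berry~\cite{AB}. The proofs of Theorem~\ref{thm:limit} in \cite{Duq03,Kor} also give convergence of the height process, which we do not address.

\section{The line-breaking construction yields the $\alpha$-stable tree}\label{sec:main}

All test functions in this section are non-negative and measurable, so integrals may be exchanged freely.

\subsection{The change of measure}\label{sec:change}

\begin{lemma}\label{lem:mart}
The process $M$ is a martingale of mean 1, and $\ts_t\to\infty$ almost surely.
\end{lemma}

\begin{proof}
We have $M_0=1$, and $\sigma$ has stationary independent increments. So the first assertion follows if we show that
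\begin{equation}\label{eq:key}
q(c):=\E{\exp\left(ct+\int_0^t\sigma_s\,ds\right)p(-c-\sigma_t)}=p(-c)
\end{equation}
for all $t\ge0$ and $c\in\R$. Since $p=p_{1/2}*p_{1/2}$, Markov's inequality gives
\[
p(-x)\le2\|p_{1/2}\|_\infty\,\Prob{L_{1/2}\le-x/2}\le 2\|p_{1/2}\|_\infty\,e^{\psi(2t)/2}\,e^{-tx}.
\]
As $\int_0^t\sigma_s\,ds\le t\sigma_t$, the variable inside the expectation in \eqref{eq:key} is bounded uniformly in $c$. Hence $q$ is continuous. Now $\int_\R e^{\lambda c}p(-c)\,dc=e^{\psi(\lambda)}$ for $\lambda\ge0$, and $\int_0^t\sigma_s\,ds=\int_0^t(t-s)\,d\sigma_s$. Therefore
\begin{align*}
\int_\R e^{\lambda c}q(c)\,dc
&=e^{\psi(\lambda+t)}\,\E{\exp\left(-\int_0^t(\lambda+s)\,d\sigma_s\right)}\\
&=\exp\left(\psi(\lambda+t)-\int_0^t\psi'(\lambda+s)\,ds\right)=e^{\psi(\lambda)} .
\end{align*}
Uniqueness of Laplace transforms and continuity give \eqref{eq:key}.

For the second assertion, fix $x>0$ and choose $\lambda$ with $\psi'(\lambda)>x$. By \eqref{eq:tilt},
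\[
\Prob{\ts_t\le x}\le\frac{\|p\|_\infty}{p(0)}\,e^{tx}\,\Prob{\sigma_t\le x}\le\frac{\|p\|_\infty}{p(0)}\,e^{tx+\lambda x-t\psi'(\lambda)}\to0
\]
as $t\to\infty$. This suffices because $\ts$ is increasing.
\end{proof}

For an increasing c\`adl\`ag function $f$ with $f_0=0$, define a measure on codes $w=(y_1,z_1,\dots,y_k)$ by
\[
\Lambda_k^f(dw)=\Ind{0<y_1<\dots<y_k}\,dy_1\cdots dy_k\prod_{i=1}^{k-1}\Ind{z_i\le y_i}\,df_{z_i}.
\]

\begin{proposition}\label{prop:law}
For every $k\ge1$,
\[
\E{F(W_k)}=\E{\int F(w)\,\sigma_{y_k}\frac{p(-\sigma_{y_k})}{p(0)}\,\Lambda_k^\sigma(dw)}.
\]
\end{proposition}

\begin{proof}
Given $\ts$, the vector $(Y_1,\dots,Y_k)$ has density $\ts_{y_1}\cdots\ts_{y_k}\exp(-\int_0^{y_k}\ts_s\,ds)$ on the set $\{0<y_1<\dots<y_k\}$. The first $k-1$ factors cancel the normalising constants in the laws of $Z_1,\dots,Z_{k-1}$, so
\[
\E{F(W_k)}=\E{\int F(w)\,\ts_{y_k}\exp\left(-\int_0^{y_k}\ts_s\,ds\right)\Lambda_k^{\ts}(dw)}.
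\]
Move the integral over $y_1,\dots,y_k$ outside the expectation. What is left inside depends only on $(\ts_s,s\le y_k)$. Apply \eqref{eq:tilt} with $t=y_k$; the two exponentials cancel.
\end{proof}

\subsection{Iterating the spinal decomposition}\label{sec:spine}

Let $\Nb$ be the excursion measure of the stable tree. This is the $\sigma$-finite law of the tree coded by an excursion of $L$ above its infimum, with $-\inf L$ as local time. We write $\mu_T$ for the mass measure of a tree $T$, and $\zeta$ for its total mass, which is the duration of the excursion. We use the following standard facts; see \cite[Section 3.3]{DLG02} and \cite[Section 4]{DLG05}.
\begin{enumerate}[(a)]
\item For $\Nb$-almost every $T$, the tree $T$ is compact, and $\mu_T$ has full support, has no atoms and is carried by the leaves.
\item The law $\Nb(\,\cdot\mid\zeta=r)$ is that of $\Tcal_\alpha$ with distances multiplied by $r^\beta$ and masses by $r$.
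\item The total mass of a Poisson collection of trees with intensity $x\Nb$ is distributed as the hitting time of $-x$ by $L$. By Kendall's identity \cite[Corollary VII.3]{Bertoin}, it has density $r\mapsto xp_r(-x)/r$. Dividing by $x$ and letting $x\downarrow0$ gives $\Nb(\zeta\in dr)=p_r(0)\,dr/r$.
\end{enumerate}

Let $x_1,\dots,x_k$ be distinct leaves of $T$, other than the root. Let $T(i)$ be the subtree spanned by the root and $x_1,\dots,x_i$, and let $y_i$ be its total length, with $y_0=0$. Identify the root with $0$, and the half-open segment $T(i)\setminus T(i-1)$ isometrically with $(y_{i-1},y_i]$, so that $x_i$ becomes $y_i$. Let $z_i\in[0,y_i]$ be the point at which $T(i+1)\setminus T(i)$ is attached. Then $T(k)$ is exactly the line-breaking tree with code $w_k=(y_1,z_1,\dots,y_k)$. We record the rest of $T$ in the point measure
\[
\pi_k=\sum\delta_{(s,T')}.
\]
Here $T'$ ranges over the closures of the connected components of $T\setminus T(k)$. Each is rooted at the point $s\in[0,y_k]$ where it meets $T(k)$, and carries the restriction of $\mu_T$. By (a), we have $\mu_T(T(k))=0$, so these subtrees carry all of the mass.

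Given $\sigma$, let $\Pi$ be a Poisson point measure with intensity $d\sigma_s\,\Nb(dT')$, and let $\Pi_y$ be its restriction to $\{s\le y\}$. The spinal decomposition of Duquesne and Le Gall states that
\begin{equation}\label{eq:spine}
\int\Nb(dT)\int\mu_T(dx_1)\,G(y_1,\pi_1)=\int_0^\infty\E{G(y,\Pi_y)}\,dy .
\end{equation}
This is Theorem 4.5 of \cite{DLG05}, integrated over the height $y$ of the leaf. (It is written there in terms of the Laplace functional $\Phi\mapsto\exp(-\int_0^y\psi'(\Nb[1-e^{-\Phi(s,\cdot)}])\,ds)$ of $\Pi_y$. For the formulation with $\sigma$, see also \cite[Section 2.2]{Duq10}.)

\begin{proposition}\label{prop:iterate}
For every $k\ge1$,
\[
\int\Nb(dT)\int\mu_T^{\otimes k}(dx)\,G(w_k,\pi_k)=\E{\int G(w,\Pi_{y_k})\,\Lambda_k^\sigma(dw)}.
\]
\end{proposition}

\begin{proof}
The case $k=1$ is \eqref{eq:spine}. Suppose that the formula holds for $k$. Integrating $x_{k+1}$ against $\mu_T$ amounts to summing over the atoms $(z,T')$ of $\pi_k$ and integrating a leaf $x'$ against $\mu_{T'}$. Write $(u,\pi')$ for the pair $(y_1,\pi_1)$ associated with $(T',x')$, and let $\theta_y$ shift the first coordinate of a point measure by $y$. Then
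\[
w_{k+1}=(w_k,z,y_k+u),\qquad \pi_{k+1}=\pi_k-\delta_{(z,T')}+\theta_{y_k}\pi' .
\]
(No atom of $\pi'$ sits at $0$, because $T'$ minus its root is connected.) Abbreviate $w^+=(w,z,y_k+u)$, and let $\Pi'$ be a copy of $\Pi$ independent of $(\sigma,\Pi)$. By the induction hypothesis, the left-hand side for $k+1$ equals
\begin{align*}
&\mathbb E\Bigg[\int\Lambda_k^\sigma(dw)\sum_{(z,T')\in\Pi_{y_k}}\int\mu_{T'}(dx')\,G\big(w^+,\Pi_{y_k}-\delta_{(z,T')}+\theta_{y_k}\pi'\big)\Bigg]\\
&\qquad=\E{\int\Lambda_k^\sigma(dw)\int_{[0,y_k]}d\sigma_z\int\Nb(dT')\int\mu_{T'}(dx')\,G\big(w^+,\Pi_{y_k}+\theta_{y_k}\pi'\big)}\\
&\qquad=\E{\int\Lambda_k^\sigma(dw)\int_{[0,y_k]}d\sigma_z\int_0^\infty du\;G\big(w^+,\Pi_{y_k}+\theta_{y_k}\Pi'_u\big)}.
\end{align*}
The first equality is Mecke's formula \cite[Theorem 4.1]{LP}, applied conditionally on $\sigma$, and the second is \eqref{eq:spine}. For fixed $y_1,\dots,y_k$ and $u$, the integrals over the attachment points involve $\sigma$ only on $[0,y_k]$. Since $(\sigma,\Pi)$ has stationary independent increments, we may replace $\Pi_{y_k}+\theta_{y_k}\Pi'_u$ by $\Pi_{y_k+u}$. With $z_k=z$ and $y_{k+1}=y_k+u$, this is the formula for $k+1$.
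\end{proof}

\subsection{Conditioning on the mass}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mass $\zeta$ of $T$ is the total mass of the trees in $\pi_k$. Given $\sigma$, the trees in $\Pi_y$ form a Poisson collection with intensity $\sigma_y\Nb$. So Proposition~\ref{prop:iterate} and (c) give
\begin{equation}\label{eq:joint}
\int\Nb(dT)\int\mu_T^{\otimes k}(dx)\,H(w_k,\zeta)=\int_0^\infty\frac{dr}{r}\,\E{\int H(w,r)\,\sigma_{y_k}\,p_r(-\sigma_{y_k})\,\Lambda_k^\sigma(dw)}.
\end{equation}
Take $H(w,r)=r^{-k}F(r^{-\beta}w)\Ind{r>1}$. By (b), the left-hand side is $\Nb(\zeta>1)\,\E{F(W_k^\alpha)}$, where $W_k^\alpha$ is the code of $(\Tcal_\alpha,X_1,\dots,X_k)$.

On the right-hand side, fix $r$, substitute $w=r^\beta\hat w$, and put $\hat\sigma_t=r^{-1/\alpha}\sigma_{r^\beta t}$. The process $\hat\sigma$ has the same law as $\sigma$. The factor $\sigma_{y_k}p_r(-\sigma_{y_k})$ becomes $\hat\sigma_{\hat y_k}p(-\hat\sigma_{\hat y_k})$, and $\Lambda_k^\sigma(dw)$ becomes $r^{k\beta+(k-1)/\alpha}\Lambda_k^{\hat\sigma}(d\hat w)=r^{k-1/\alpha}\Lambda_k^{\hat\sigma}(d\hat w)$. By Proposition~\ref{prop:law}, the right-hand side is therefore
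\[
\int_1^\infty p(0)\,r^{-1-1/\alpha}\,dr\;\E{F(W_k)}=\Nb(\zeta>1)\,\E{F(W_k)}.
\]
Hence $W_k\eqdist W_k^\alpha$ for every $k$.

It follows that the two infinite sequences of cut and attachment points have the same law, which is the first assertion. After enlarging the probability space, we may suppose that they are equal. There is then a root-preserving isometry from $\bigcup_k\Tcal(k)$ onto $\bigcup_k\Tcal_\alpha(k)$ which sends $Y_i$ to $X_i$ for each $i$. The space $\Tcal_\alpha$ is compact, and the $X_i$ are almost surely dense in it because $\mu_\alpha$ has full support. So the isometry extends to one from $\Tcal$ onto $\Tcal_\alpha$. It sends $\mu_k$ to $\frac1k\sum_{i\le k}\delta_{X_i}$, which almost surely converges weakly to $\mu_\alpha$ by the law of large numbers. This proves the remaining assertions.
\end{proof}

\begin{remark}
Goldschmidt and Hill conjecture that their construction extends to other L\'evy trees. The argument above gives this for almost every value of the mass. Let $\psi$ be a critical branching mechanism with $\int^\infty d\lambda/\psi(\lambda)<\infty$, and suppose that each $L_r$ has a bounded, continuous and positive density $p_r$. Then (a), (c) and \eqref{eq:spine} hold, by the same references, and hence so does \eqref{eq:joint}. For $r>0$, the proof of Lemma~\ref{lem:mart}, with $\lambda+s/r$ in place of $\lambda+s$, shows that
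\[
\exp\left(\frac1r\int_0^t\sigma_s\,ds\right)\frac{p_r(-\sigma_t)}{p_r(0)}
\]
is a martingale. Use it to define $\ts$, and cut at rate $\ts_t/r$. Proposition~\ref{prop:law} then holds with $p_r$ in place of $p$ and an extra factor $r^{-k}$. By \eqref{eq:joint} and (c), for Lebesgue-almost every $r$ this is the law of the code of $k$ sampled leaves under $\Nb(\,\cdot\mid\zeta=r)$, for all $k$. For such $r$, the last paragraph of the proof applies unchanged. We make no claim about a prescribed value of $r$.
\end{remark}

\section{Convergence of discrete trees: a proof of Theorem~\ref{thm:limit}}\label{sec:discrete}

Let $\mathsf T$ be an unconditioned Bienaym\'e tree, viewed as an ordered tree. Let $\tau_j$ be the total size of the first $j$ in a sequence of independent copies of $\mathsf T$. It is distributed as the hitting time of $-j$ by $S$. The Otter--Dwass formula and the local limit theorem \cite[Theorem 4.2.1]{IL} state that
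\begin{equation}\label{eq:llt}
\Prob{\tau_j=n}=\frac jn\,\Prob{S_n=-j},\qquad \sup_{j\in\mathbb Z}\big|a_n\Prob{S_n=j}-p(j/a_n)\big|\to0 .
\end{equation}
Here we have assumed that the support of $\xi$ has greatest common divisor $D=1$. If $D>1$, then $T^n$ exists only for $n\equiv1$ modulo $D$, and the local limit theorem holds with $Dp$ in place of $p$ on the lattice which carries $S_n$. The factors $D$ cancel in the ratios below, and nothing else changes.

Let $\xi_1^*,\xi_2^*,\dots$ be i.i.d.\ with $\Prob{\xi_1^*=j}=j\Prob{\xi=j}$, independent of $S$ and $\tau$, and put $R_\ell=\sum_{i\le\ell}(\xi_i^*-1)$. If $\nu$ is the L\'evy measure of $L$, then $n\Prob{\xi>xa_n}\to\nu(x,\infty)$ for $x>0$. By Karamata's theorem \cite{BGT},
\[
m_n\Prob{\xi_1^*>xa_n}\sim\frac{\alpha}{\alpha-1}\,xn\,\Prob{\xi>xa_n}\to\int_x^\infty u\,\nu(du).
\]
Now $u\,\nu(du)$ is the L\'evy measure of $\sigma$. So the functional limit theorem for positive variables with tail index $\alpha-1<1$ gives
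\begin{equation}\label{eq:sub}
\big(R_{\lfloor m_nt\rfloor}/a_n,\ t\ge0\big)\convdist\sigma
\end{equation}
in the Skorokhod sense.

\subsection{Convergence of the sampled subtrees}

Let $v_1,v_2,\dots$ be independent uniform vertices of $T^n$. Let $T^n(k)$ be the subtree spanned by the root and $v_1,\dots,v_k$, and put $\mu_k^n=\frac1k\sum_{i\le k}\delta_{v_i}$.

\begin{proposition}\label{prop:fdd}
For each $k$, we have $(T^n(k),d^n/m_n,\mu^n_k)\convdist(\Tcal(k),d,\mu_k)$ in the GHP sense. The rescaled distances between the root and $v_1,\dots,v_k$ converge jointly in distribution to the distances between $0,Y_1,\dots,Y_k$.
\end{proposition}

\begin{proof}
Let $A_i$ be the set of strict ancestors of $v_1,\dots,v_i$, and let $\ell_i=|A_i|$, with $\ell_0=0$. Call the sample \emph{good} if $0<\ell_1<\dots<\ell_k$ and no $v_i$ is equal to, or an ancestor of, another. For a good sample, number the vertices of the path $A_i\setminus A_{i-1}$ by $\ell_{i-1}+1,\dots,\ell_i$, moving away from the root. Each vertex on this path has one distinguished child, which leads towards $v_i$. Call its other children \emph{slots}. List all the slots in the order of their parents, with siblings taken from left to right. For $i<k$, vertex number $\ell_i+1$ is a slot. Let $e_i$ be its rank in the list, and let $j_i\le\ell_i$ be the number of its parent. Put
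\[
W_k^n=m_n^{-1}(\ell_1,j_1,\dots,\ell_{k-1},j_{k-1},\ell_k).
\]

An ordered tree with a good sample is specified bijectively by the following data:
\begin{itemize}
\item the numbers $0<\ell_1<\dots<\ell_k$;
\item for each $j\le\ell_k$, the number $c_j$ of children of $j$, and which of them is distinguished;
\item distinct ranks $e_1,\dots,e_{k-1}$ with $1\le e_i\le\sum_{j\le\ell_i}(c_j-1)$;
\item the subtrees rooted at $v_1,\dots,v_k$ and at the unused slots, $1+\sum_{j\le\ell_k}(c_j-1)$ in all.
\end{itemize}
Summing over the distinguished child turns the weight $\Prob{\xi=c_j}$ into $\Prob{\xi_1^*=c_j}$. So, for continuous $F:\R^{2k-1}\to[0,1]$,
\begin{equation}\label{eq:discrete}
\E{F(W_k^n)\Ind{\text{good}}}=\mathbb E\Bigg[\sum_{\ell,e}F\left(\frac{(\ell_1,j_1,\dots,\ell_k)}{m_n}\right)\frac{\mathbb P(\tau_{R_{\ell_k}+1}=n-\ell_k\mid R)}{n^k\,\Prob{\tau_1=n}}\Bigg].
\end{equation}
The sum is over $0<\ell_1<\dots<\ell_k<n$ and distinct $e_i\in\{1,\dots,R_{\ell_i}\}$, and $j_i=\min\{j:R_j\ge e_i\}$.

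Write the sum as an integral over $(y,u)$ by putting $\ell_i=\lceil m_ny_i\rceil$ and $e_i=\lceil a_nu_i\rceil$. This produces a factor $m_n^ka_n^{k-1}=n^k/a_n$. By Skorokhod's representation theorem, we may assume that \eqref{eq:sub} holds almost surely. For Lebesgue-almost every $(y,u)$ with $0<y_1<\dots<y_k$ and $0<u_i<\sigma_{y_i}$, the $y_i$ are continuity points of $\sigma$ and the $u_i$ are distinct. For such $(y,u)$, the constraints on $(\ell,e)$ hold for all large $n$. Also $j_i/m_n\to z_i:=\inf\{t:\sigma_t>u_i\}$, since $\sigma$ is strictly increasing. Finally, by \eqref{eq:llt},
\[
\frac{\mathbb P(\tau_{R_{\ell_k}+1}=n-\ell_k\mid R)}{a_n\Prob{\tau_1=n}}\to\sigma_{y_k}\frac{p(-\sigma_{y_k})}{p(0)} .
\]
The map $u_i\mapsto z_i$ sends Lebesgue measure on $(0,\sigma_{y_i})$ to $d\sigma$ on $[0,y_i]$. Fatou's lemma in \eqref{eq:discrete} and Proposition~\ref{prop:law} now give
\[
\liminf_{n\to\infty}\E{F(W_k^n)\Ind{\text{good}}}\ge\E{F(W_k)}.
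\]
Applying this also to $1$ and to $1-F$, we see that the sample is good with probability tending to 1 and that $W_k^n\convdist W_k$.

For a good sample, the map $j\mapsto j/m_n$ embeds $(A_k,d^n/m_n)$ isometrically in the line-breaking tree with code $W_k^n$. Its image is $1/m_n$-dense, and $v_i$ is a child of vertex $\ell_i$. It remains to note that a line-breaking tree, with its cut points marked, depends continuously on its code wherever no attachment point equals a cut point. Indeed, near such a code each attachment point stays on the same segment. This condition holds almost surely for $W_k$, because the $Z_i$ are jump times of $\ts$ and the $Y_i$ are not.
\end{proof}

\begin{remark}\label{rem:alt}
Of Section~\ref{sec:main}, the proof of Proposition~\ref{prop:fdd} uses only Section~\ref{sec:change}. Suppose that Theorem~\ref{thm:limit} is taken as known, as it is in the identification step of \cite{GHill}. Then the rescaled distances between the root and $v_1,\dots,v_k$ also converge to those between the root and $X_1,\dots,X_k$. These distances determine the code, so $W_k\eqdist W_k^\alpha$. This gives a second proof of Theorem~\ref{thm:main}, which needs neither \eqref{eq:spine} nor the tightness argument below.
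\end{remark}

\subsection{Tightness}

For a tree $t$ and a vertex $u$, let $t_u$ be the \emph{fringe subtree} formed by $u$ and its descendants. Below, $C$ denotes a finite constant which depends only on the law of $\xi$ and on $(a_n)$, and may change from line to line.

\begin{lemma}\label{lem:height}
For $\delta\in(0,1/4]$ and all large $n$, the following holds with probability at least $1-C\delta$. Every vertex of $T^n$ is within distance $C\delta^{\beta/4}m_n$ of a vertex $u$ with $|T_u^n|>\delta n$.
\end{lemma}

\begin{proof}
By the cycle lemma, the depth-first degree sequence of $T^n$ is a cyclic shift of $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=-1$. Fringe copies of a tree $t$ correspond to cyclic occurrences of its degree sequence. Hence, as in \cite[Lemma 5.1]{Janson}, for $|t|\le n/2$ we have
\begin{equation}\label{eq:fringe}
\E{\#\{u:T_u^n=t\}}=n\,\Prob{\mathsf T=t}\frac{\Prob{S_{n-|t|}=0}}{\Prob{S_n=-1}}\le Cn\,\Prob{\mathsf T=t},
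\end{equation}
where the inequality follows from \eqref{eq:llt}.

Let $N\le\delta n$ belong to $\{1,2,4,\dots\}$, and say that $u$ has \emph{scale} $N$ if $N\le|T_u^n|<2N$. For an integer $h\ge1$, let $B$ be the number of pairs $(u,v)$ of vertices of scale $N$ such that $v$ is a descendant of $u$ at distance $h$. We apply \eqref{eq:fringe}, and then decompose $\mathsf T$ along the path to $v$ as in the case $k=1$ of the previous proof. This gives
\begin{align*}
\E{B}&\le Cn\,\E{\#\{v\in\mathsf T\text{ at height }h:\ |\mathsf T_v|\ge N,\ |\mathsf T|-|\mathsf T_v|<N\}}\\
&\le Cn\,\Prob{\tau_1\ge N}\,\Prob{\tau_{R_h}<N}.
\end{align*}
By \eqref{eq:llt} and Karamata's theorem, $\Prob{\tau_1\ge N}\le C\sum_{j\ge N}1/(ja_j)\le C/a_N$.

For the last factor, put $b_N=\lceil m_N\rceil$. The probability
\[
\mathbb P\big(\tau_{R_{b_N}}\ge N\big)=\mathbb P\Big(\min_{0\le i<N}S_i>-R_{b_N}\Big)
\]
is positive for each $N$, since $R_1$ is unbounded. By \eqref{eq:sub} and the functional limit theorem for $S$, its lower limit as $N\to\infty$ is at least $\mathbb P(\inf_{[0,1]}L>-\sigma_1)>0$, where $L$ and $\sigma$ are independent. So it is bounded below by some $c>0$. Since $(\tau_{R_h})_{h\ge0}$ is a random walk with non-negative steps, it follows that $\Prob{\tau_{R_h}<N}\le e^{-cK}$ when $h=Kb_N$ for an integer $K\ge1$.

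Now take $h=h_N:=\lceil2c^{-1}\log(n/N)\rceil\,b_N$. The vertices of scale $N$ on an ancestral line are consecutive. So if some ancestral line has at least $2h_N$ of them, then $B\ge h_N\ge m_N$. By Markov's inequality, this has probability at most
\[
\frac{Cn}{a_Nm_N}\left(\frac Nn\right)^2=\frac{CN}{n}.
\]
These probabilities sum over dyadic $N\le\delta n$ to at most $C\delta$. Potter's bounds \cite{BGT} give $b_N\le C(N/n)^{\beta/2}m_n$. So, outside the exceptional events, the number of vertices $u$ with $|T_u^n|\le\delta n$ on any ancestral line is at most
\[
\sum_{N}2h_N\le Cm_n\sum_{N}(N/n)^{\beta/2}\log(n/N)\le C\delta^{\beta/4}m_n,
\]
where the sums are again over dyadic $N\le\delta n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We use the metric $d^n/m_n$ on $T^n$. By Theorem~\ref{thm:main}, the spaces $(\Tcal(k),d,\mu_k)$ converge almost surely to $(\Tcal,d,\mu)$, which has the law of the stable tree. By Proposition~\ref{prop:fdd} and \cite[Theorem 3.2]{Bil}, it suffices to show that two quantities tend to 0 in probability as $n\to\infty$ and then $k\to\infty$. They are the Hausdorff distance between $T^n(k)$ and $T^n$, and the Prokhorov distance between $\mu_k^n$ and $\mu^n$.

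The vertices $u$ with $|T_u^n|>\delta n$ form a subtree containing the root. It has at most $1/\delta$ leaves, since their fringe subtrees in $T^n$ are disjoint. It is contained in $T^n(k)$ as soon as each of these fringe subtrees contains one of $v_1,\dots,v_k$. By Lemma~\ref{lem:height}, for large $n$ the Hausdorff distance is therefore at most $C\delta^{\beta/4}$ with probability at least
\[
1-C\delta-\delta^{-1}(1-\delta)^k .
\]
As $\delta$ is arbitrary, this deals with the first quantity.

Now fix $\varepsilon>0$. Apply the last bound and Proposition~\ref{prop:fdd} with one large value of $k$. We obtain an integer $J$ such that, for large $n$, with probability at least $1-\varepsilon$ the tree $T^n$ can be partitioned into sets $U_1,\dots,U_J$ of diameter at most $\varepsilon$. Choose the partition as a function of $T^n$ alone. For every $k$, the Prokhorov distance is then at most $\varepsilon+\sum_j|\mu_k^n(U_j)-\mu^n(U_j)|$. Given $T^n$, the sum has expectation at most $\sum_j\sqrt{\mu^n(U_j)/k}\le\sqrt{J/k}$. Letting $k\to\infty$ and then $\varepsilon\downarrow0$ completes the proof.
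\end{proof}

\end{document}
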